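\documentclass[twoside]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.5cm, right=3cm, top=2cm, bottom=3.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\Cp}{\mathbb C_p}
\newcommand{\ri}{\mathcal O}
\newcommand{\Ov}{\check{\mathcal O}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\vs}{\mathrm v}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\ILoc}{\mathrm{ILoc}}
\newcommand{\Modpt}{\mathrm{Mod}^{pt}}
\DeclareMathOperator{\Spa}{Spa}
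\renewcommand{\subset}{\subseteq}

\title{Local systems and properly trivializable modules:
a short proof of a theorem of Mann and Werner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a proper rigid space over $\Cp$, Mann and Werner identified the
$\Cp$-local systems having an integral model with those modules over the
v-structure sheaf whose reductions modulo all $p^n$ become trivial on proper
covers. They also showed that over a normal space this condition descends
along proper surjections. We give a short proof of their theorem. The
maximum modulus principle and the valuative criterion of properness take
the place of the primitive comparison theorem, and the descent statement
follows from the proper mapping theorem, applied to the space of lattices
in a local system. \textbf{2020 MSC:} 14G22, 14G45.
\end{abstract}

\tableofcontents

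\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

We give a short proof of the correspondence of Mann and Werner \cite{MW}
between $p$-adic local systems and modules on the v-site of a proper rigid
space. This correspondence belongs to the part of $p$-adic Simpson theory
\cite{Fa} where the Higgs field is zero. It originates with Deninger and
Werner \cite{DW1,DW2}, who constructed \'etale parallel transport for vector
bundles with numerically flat reduction on smooth proper varieties.
W\"urthen \cite{Wu} carried their construction over to rigid spaces by means
of the pro-\'etale site. Mann and Werner passed to the v-site, where every
proper surjection is a covering, and were thereby able to treat bundles
which acquire numerically flat reduction only on a proper cover.

Let $X$ be a proper rigid space over $\Cp$, and let
$\Ov_X^+\subset\Ov_X$ be the structure sheaves of its v-site. Consider the
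$p$-adically complete $\Ov^+_X$-modules $\cE$ for which each $\cE/p^n$
becomes finite free on some proper cover of $X$. The $\Ov_X$-modules
$E=\cE[p^{-1}]$ having such a model form a category $\Modpt(\Ov_X)$. On the
other side, let $\ILoc_{\Cp}(X)$ consist of the $\Cp$-local systems which
have a model over the ring of integers $\ri\subset\Cp$. Mann and Werner
define a functor $\Delta$ from the first category to the second, which we
recall in Section~\ref{sec:main}. Their main theorem
\cite[Theorems 0.1 and 6.16]{MW} reads as follows (see
Theorem~\ref{thm:main}).

\begin{theorem}\label{intro:main}
\begin{enumerate}[(i)]
\item $\Delta\colon\Modpt(\Ov_X)\to\ILoc_{\Cp}(X)$ is an equivalence. It
respects direct sums, tensor products, internal homs and exterior powers.
\item One has $\Delta(E)\otimes_{\Cp}\Ov_X\cong E$, naturally in
$E\in\Modpt(\Ov_X)$.
\item For a morphism $f\colon Y\to X$ of proper rigid spaces, $f^*$ maps
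$\Modpt(\Ov_X)$ to $\Modpt(\Ov_Y)$ and commutes with $\Delta$.
\item If in addition $f$ is surjective and $X$ is normal, then every
$\Ov_X$-module $E$ with $f^*E\in\Modpt(\Ov_Y)$ belongs to $\Modpt(\Ov_X)$.
\end{enumerate}
\end{theorem}

The difficulty lies in two statements, and our contribution is a new proof
of each. The first one is responsible for (i)--(iii) (see
Theorem~\ref{thm:sections}).

\begin{theorem}\label{intro:sections}
For every pseudo-uniformizer $\varpi\in\ri$, the global sections of the
v-sheaf $\Ov^+_X/\varpi$ on a proper rigid space $X$ are locally constant.
\end{theorem}

In \cite[Section 4]{MW} this is derived from Scholze's primitive comparison
theorem \cite[Theorem 5.1]{S1}, extended to singular spaces by resolution of
singularities as in \cite{S2}. That gives an almost isomorphism. To remove
the word ``almost'', the sheaves $\ri_X^+/\varpi$ on the \'etale,
quasi-pro-\'etale and v-sites are compared \cite[Section 2]{MW}, a
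comparison which Heuer \cite{He3} has since generalized. The related
correspondences of W\"urthen \cite[Section 3]{Wu} and Heuer \cite{He1} also
rest on the primitive comparison theorem.

Our proof uses none of these results, and no cohomology or almost
mathematics. The point is that the lifts of a section $s$ to $\Ov^+_X$ are
parametrized by a quasi-compact open subspace $T$ of $X\times\mathbb B$,
where $\mathbb B$ is the closed unit disc. On the rigid space $T$ the
section is represented by an ordinary analytic function, to which the
maximum modulus principle applies. Dividing by the maximum reduces the
problem to the sheaf $\Ov^+_X/\mm$, where it is solved by the valuative
criterion.

The second statement is responsible for (iv) (see
Theorem~\ref{thm:descent}).

\begin{theorem}\label{intro:descent}
Let $f\colon Y\to X$ be a proper surjection of rigid spaces with $X$ normal.
A $\Cp$-local system $L$ on $X$ has an integral model as soon as $f^*L$ has
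one.
\end{theorem}

The proof in \cite[Section 5]{MW} uses Stein factorization and the openness
of finite morphisms, both supplied by \cite{Ma}, and then passes through
w-contractible covers to a study of sheaves on extremally disconnected
sets. We instead consider the space $M$ of lattices in $L$, which is \'etale
over $X$. An integral model of $f^*L$ is a proper map $Y\to M$. For
dimension reasons its image contains a connected component of $M$. This
component selects finitely many lattices at each point of $X$, and we take
their sum. The version for adic spaces weakly of finite type
\cite[Theorem 0.2]{MW} follows as well (Corollary~\ref{cor:weak}).

Several of the ideas have precedents. Open subsets of polydiscs are used to
approximate v-covers in \cite{S3} and \cite[Lemma 2.11]{MW}. Normalizing by
the maximum and reducing modulo $\mm$ is a standard device of rigid
geometry; for a multiplicative relative of $\Ov_X^+/\mm$ see \cite{He2}. The
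sheaf of lattices occurs in \cite[Section 4]{dJ},
\cite[Proposition 6.8.4]{BS} and \cite[Lemma 3.10]{MW}, and locally constant
sheaves are studied as covering spaces in \cite{ALY}. Our argument with $M$
is modelled on the fact from complex geometry that for a proper surjection
onto a normal space the image of the fundamental group has finite index,
cf.\ \cite{Ca,Ko}. The construction of $\Delta$ and the deduction of (iv)
from Theorem~\ref{intro:descent} are those of Mann and Werner. We include
them with proofs, so that no result of \cite{MW} or \cite{Ma} is assumed.

Section~\ref{sec:background} lists the foundational facts which we quote.
Section~\ref{sec:locsys} attaches two \'etale covers to local systems.
Sections~\ref{sec:sections} and~\ref{sec:descent} prove
Theorems~\ref{intro:sections} and~\ref{intro:descent}, and
Section~\ref{sec:main} deduces Theorem~\ref{intro:main}.

\medskip
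\textbf{Notation and conventions.} We write $\mm$ for the maximal ideal of
$\ri$ and $k=\ri/\mm$ for its algebraically closed residue field. A
\emph{rigid space} is an adic space locally of finite type over
$\Spa(\Cp,\ri)$, not necessarily reduced. \emph{Proper} means quasi-compact,
separated and universally closed. Sheaves, and in particular quotient
sheaves, are taken in the v-topology. Numbers in \cite{MW} refer to the
arXiv version of May 2020.

\section{Background on Diamonds and Rigid Spaces}\label{sec:background}

We regard an adic space $X$ over $\Cp$ as a diamond and write $X_\vs$ for
its v-site. Sheaves on $X_\vs$ may be viewed as v-sheaves over $X$, and
pullback along a morphism is simply restriction. The affinoid perfectoid
spaces $U=\Spa(R,R^+)$ over $X$ form a basis of the site, and
$\Ov(U)=R$, $\Ov^+(U)=R^+$ define sheaves \cite[Theorem 8.7]{S3}. Thus
$\Ov^+$ is represented by the closed unit disc
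$\mathbb B=\Spa(\Cp\langle t\rangle,\ri\langle t\rangle)$. We need four
general facts from \cite{S3}, all of which are also used in \cite{MW}.

\begin{enumerate}[label=(D\arabic*)]
\item The diamond of $X$ is locally spatial, and spatial if $X$ is qcqs. It
has the same topological space, \'etale site and finite \'etale site as $X$
\cite[Lemma 15.6]{S3}.
\item Open subsheaves of a diamond correspond to open subsets of its
topological space. A quasi-compact morphism which is surjective on
topological spaces is a v-cover \cite[Proposition 12.9, Lemma 12.11]{S3}.
\item Each of the following properties of a morphism can be tested on a
v-cover of the target: quasi-compact; open immersion; finite \'etale;
separated and \'etale \cite[Proposition 10.11]{S3}.
\item For a tower $\dots\to Y_2\to Y_1$ of spatial diamonds, the limit is
spatial with topological space $\varprojlim|Y_n|$ \cite[Lemma 11.22]{S3}.
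In particular, by (D2), it is a v-cover of $Y_1$ if the transition maps are
v-covers.
\end{enumerate}

From rigid geometry we quote the following. The last three items are needed
only in Section~\ref{sec:descent}.

\begin{enumerate}[label=(R\arabic*)]
\item \emph{Maximum modulus principle.} A non-empty quasi-compact rigid
space $T$ has a $\Cp$-point. For every analytic function $h$ on $T$ there is
a $\Cp$-point $z$ such that $|h|\le|h(z)|$ at all points of the adic space
$T$ \cite[6.1.2/3, 6.2.1/4, 6.2.3/1]{BGR}.
\item \emph{Valuative criterion.} Let $X$ be a proper rigid space, $K$ a
complete extension of $\Cp$, and $V$ a valuation ring of $K$ with
$\ri\subset V\subset K^\circ$. Then every $\Cp$-morphism
$\Spa(K,K^\circ)\to X$ extends to $\Spa(K,V)$ \cite[Section 1.3]{Hu}.
\item \emph{Proper mapping theorem.} The image of a proper morphism of rigid
spaces is Zariski closed (\cite{Ki}, \cite[9.6.3/3]{BGR}; see \cite{Te} for
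the agreement of the definitions of properness).
\item A connected normal rigid space has pure dimension, say $d$, and each
Zariski closed subset other than the whole space has dimension less than
$d$ \cite[Sections 2.1 and 2.2]{Co}. A rigid space \'etale over it is again
normal of pure dimension $d$, since the completed local rings at
$\Cp$-points agree. \'Etale morphisms are open \cite[Section 1.7]{Hu}.
\item If $Z\to X$ is a surjection of rigid spaces, then $\dim Z\ge\dim X$.
Indeed, dimension is computed by chains of specializations
\cite[Lemma 1.8.6]{Hu}, and generalizations lift along morphisms
\cite[1.1.10]{Hu}.
\end{enumerate}

\section{Local Systems and \'Etale Covers}\label{sec:locsys}

In this section we fix the coefficient sheaves and draw two standard
consequences from (D3).

If $\Lambda$ is a topological ring or a discrete set, the same letter
denotes the \emph{constant sheaf} which sends $U$ to the set of continuous
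maps $|U|\to\Lambda$. As sheaves, $\ri=\varprojlim\ri/p^n$ and
$\Cp=\ri[p^{-1}]$. We also have $\Ov^+=\varprojlim\Ov^+/p^n$. Indeed, by
(D4) all terms of a compatible system of sections lift to $R^+$ on the
members $\Spa(R,R^+)$ of a single v-cover, and $R^+$ is $p$-adically
complete and separated. In the limit, the inclusions
$\ri/p^n\subset\Ov^+/p^n$ give the inclusions $\ri\subset\Ov^+$ and
$\Cp\subset\Ov$.

\begin{definition}
A \emph{$\Lambda$-local system} on $X$ is a finite locally free
$\Lambda$-module on $X_\vs$. These form the category $\Loc_\Lambda(X)$. An
\emph{integral model} of $L\in\Loc_{\Cp}(X)$ is an $\ri$-submodule
$\cL\in\Loc_\ri(X)$ with $\cL[p^{-1}]=L$. The local systems admitting one
form the full subcategory $\ILoc_{\Cp}(X)$.
\end{definition}

The rank of a finite locally free module is a section of the constant sheaf
$\mathbb N$, so it is constant if $X$ is connected.

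\begin{lemma}\label{lem:fet}
On a qcqs rigid space $X$, every $\ri/p^n$-local system of rank $r$ has a
basis over some finite \'etale cover.
\end{lemma}
\begin{proof}
Choose a basis $e$ over an affinoid perfectoid v-cover $U\to X$. Its two
pullbacks to $U\times_XU$ differ by a continuous map
$|U\times_XU|\to\GL_r(\ri/p^n)$, which has finite image by
quasi-compactness. The ring $\ri/p^n$ is the directed union of the finite
rings $\ri_F/p^n$ with $F/\mathbb Q_p$ finite, so this image lies in a
finite subgroup $G$. Hence the $G$-orbit of $e$ descends to a subsheaf $Y$
of the sheaf of bases, with $Y\times_XU=\bigsqcup_GU$. By (D3) and (D1), $Y$
is a finite \'etale cover of $X$, and it carries a tautological basis.
\end{proof}

A \emph{lattice} in $\Cp^r$ is a finitely generated $\ri$-submodule which
spans $\Cp^r$. Since $\ri$ is a valuation ring, lattices are free. They
therefore form the set $S=\GL_r(\Cp)/\GL_r(\ri)$, which is discrete because
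$\GL_r(\ri)$ is open.

\begin{lemma}\label{lem:lattices}
Let $L$ be a $\Cp$-local system of rank $r$ on a rigid space $X$, and let
$M(U)$ be the set of integral models of $L|_U$. Every trivialization
$L|_U\cong\Cp^r$ identifies $M\times_XU$ with $\bigsqcup_SU$, and the sheaf
$M$ is represented by a rigid space which is separated and \'etale over $X$.
\end{lemma}
\begin{proof}
An integral model of the sheaf $\Cp^r$ is locally of the form $g\ri^r$,
where $g$ is a continuous map to $\GL_r(\Cp)$. Two such maps give the same
model if and only if they induce the same map to $S$, and this induced map
is locally constant. This proves the first claim. By (D3), $M\to X$ is
separated and \'etale. By (D1) it comes from an \'etale morphism of rigid
spaces whose diagonal has closed image, that is, from a separated one.
\end{proof}

\section{Global Sections on Proper Spaces}\label{sec:sections}

We now prove Theorem~\ref{intro:sections}. We first describe the locus where
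a section vanishes, then treat the sheaf $\Ov^+/\mm=\Ov^+/\mm\Ov^+$, and
finally reduce to that case.

\begin{lemma}\label{lem:zero}
Let $X$ be a rigid space, $I\subset\ri$ a non-zero ideal and
$s\in\Gamma(X,\Ov^+/I)$. There is an open subspace $\{s=0\}\subset X$
through which $U\in X_\vs$ factors if and only if $s|_U=0$. If $I$ is
principal, its inclusion into $X$ is quasi-compact.
\end{lemma}
\begin{proof}
The condition $s|_U=0$ defines a subsheaf of $X$. By (D1)--(D3) it suffices
to examine its pullback to an affinoid perfectoid $\Spa(R,R^+)$ on which $s$
lifts to some $h\in R^+$. There it is the union of the rational subsets
$\{|h|\le|a|\}$ for $0\ne a\in I$, and if $I$ is principal one of them
suffices.
\end{proof}

\begin{lemma}\label{lem:residue}
If $X$ is a proper rigid space, then $\Gamma(X,\Ov^+/\mm)=\Gamma(X,k)$.
\end{lemma}
\begin{proof}
Let $u\in\Gamma(X,\Ov^+/\mm)$. We must show that the open subspaces
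$\{u-a=0\}$, $a\in\ri$, cover $X$. Let $x\in X$, and choose a point above
$x$ in a perfectoid v-cover on which $u$ lifts to $\Ov^+$. Its completed
residue field gives a morphism $\Spa(K,K^+)\to X$, with $K$ perfectoid and
$x$ in the image, on which $u$ is the class of some $h\in K^+$.

We claim that $h$ lies in every valuation ring $V$ of $K$ with
$\ri\subset V\subset K^\circ$. By (R2), the restriction of our morphism to
$\Spa(K,K^\circ)$ extends to $\Spa(K,V)\to X$. Apply the preceding
construction to the closed point of $\Spa(K,V)$. We obtain a perfectoid
extension $(K',V')$ with $V'\cap K=V$ such that the pullback of $u$ to
$\Spa(K',V')$ is the class of some $h'\in V'$. On $\Spa(K',K'^\circ)$ both
$h$ and $h'$ represent $u$, so $h-h'\in K'^{\circ\circ}\subset V'$. Hence
$h\in V'\cap K=V$, as claimed.

It follows that the image of $h$ in the field $K^\circ/K^{\circ\circ}$ lies
in every valuation ring containing $k$. It is therefore algebraic over $k$,
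and so lies in $k$. Thus $h-a\in K^{\circ\circ}$ for some $a\in\ri$. As the
value group of $\Cp$ is dense, $K^{\circ\circ}=\mm K^+$. So $u-a$ vanishes
on $\Spa(K,K^+)$, and $x\in\{u-a=0\}$.
\end{proof}

\begin{theorem}\label{thm:sections}
If $X$ is a proper rigid space and $\varpi\in\ri$ is a pseudo-uniformizer,
then
\[
\Gamma(X,\Ov^+/\varpi)=\Gamma(X,\ri/\varpi).
\]
\end{theorem}
\begin{proof}
We may assume that $X$ is non-empty and connected. Let
$s\in\Gamma(X,\Ov^+/\varpi)$, let $t$ be the coordinate on $\mathbb B$, and
put
\[
T=\{(t\bmod\varpi)-s=0\}\subset X\times\mathbb B.
\]
By Lemma~\ref{lem:zero}, $T$ is a quasi-compact rigid space. To lift a
morphism $U\to X$ to $T$ is to lift $s|_U$ to $\Ov^+(U)$. This is possible
v-locally, so $T\to X$ is a v-cover. In particular $T$ is not empty.

Choose a $\Cp$-point $z_0$ of $T$ and put $a=t(z_0)\in\ri$. By (R1), applied
to $t-a$, there is a $\Cp$-point $z_1$ such that $c=t(z_1)-a\in\ri$
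satisfies
\[
t-a\in c\,\Ov^+(T).
\]
If $|c|\le|\varpi|$, then $s=a$ on $T$, hence on $X$, and we are done.

Suppose that $|c|>|\varpi|$. Then $s-a$ is a section of the subsheaf
$c\Ov^+/\varpi\Ov^+$, because this holds on the cover $T$. Since
$\varpi/c\in\mm$, division by $c$ defines a map
$c\Ov^+/\varpi\Ov^+\to\Ov^+/\mm$. The image of $s-a$ is a global section of
$\Ov^+/\mm$ on $X$, so it is constant by Lemma~\ref{lem:residue}. But on $T$
it is represented by $(t-a)/c$, which takes the value $0$ at $z_0$ and the
value $1$ at $z_1$. This is a contradiction.
\end{proof}

\section{Descending Integral Models}\label{sec:descent}

In this section we prove Theorem~\ref{intro:descent}, using the space of
lattices from Lemma~\ref{lem:lattices}. The spaces involved need not be
proper over $\Cp$.

\begin{theorem}\label{thm:descent}
Let $f\colon Y\to X$ be a proper surjection of rigid spaces with $X$ normal,
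and let $L\in\Loc_{\Cp}(X)$. If $f^*L$ has an integral model, then so does
$L$.
\end{theorem}
\begin{proof}
We may assume that $X$ is connected, of dimension $d$, and that $L$ has rank
$r$. Let $M\to X$ be as in Lemma~\ref{lem:lattices}. By (R4), $M$ is normal
of pure dimension $d$. An integral model of $f^*L$ is a section of the
\'etale map $M\times_XY\to Y$, so by (D1) it is an $X$-morphism of rigid
spaces $g\colon Y\to M$. Since $f$ is proper and $M\to X$ is separated, $g$
is proper. By (R3), $g(Y)$ is Zariski closed in $M$. It surjects onto $X$,
so it has dimension $d$ by (R5). By (R4) it contains a connected component
$M_0$ of $M$.

The open and closed subspace $g^{-1}(M_0)\subset Y$ is proper over $X$ and
surjects onto $M_0$. Hence $M_0\to X$ is quasi-compact and has closed image.
The image is also open, since the map is \'etale. Thus $M_0\to X$ is a
quasi-compact surjection.

Let $\cL\subset L$ be the $\ri$-submodule generated by the sections of all
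integral models in $M_0(U)$, for all $U\in X_\vs$. We check locally that
$\cL$ is an integral model. Let $U$ be affinoid perfectoid with
$L|_U\cong\Cp^r$. As $M_0$ is open and closed in $M$, we have
\[
M_0\times_XU=\bigsqcup_{N\in S}U_N
\]
with $U_N\subset U$ open and closed. The $U_N$ cover $U$ by surjectivity,
and almost all of them are empty by quasi-compactness. After decomposing $U$
into finitely many open and closed pieces, we may assume that $U_N=U$ for
$N$ in a finite non-empty set $S_0$ and $U_N=\varnothing$ otherwise. Then
$\cL|_U$ is the $\ri$-submodule of $\Cp^r$ generated by $\sum_{N\in S_0}N$,
and this sum is a lattice.
\end{proof}

The following extension is not needed for Theorem~\ref{intro:main}. We
include it in order to cover the generality of \cite[Theorem 0.2]{MW}.

\begin{corollary}\label{cor:weak}
Theorem~\ref{thm:descent} remains true for adic spaces $X$ and $Y$ locally of
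weakly finite type over $\Cp$, provided that $f$ is of finite type.
\end{corollary}
\begin{proof}
Now $X$ is covered by spaces $\Spa(A,A^+)$, where $A$ is a normal affinoid
algebra but $A^+$ may be smaller than $A^\circ$. A rational subset of
$\Spa(A,A^\circ)$ again has the form $\Spa(B,B^\circ)$, so the spaces
$\Spa(A,A^\circ)$ glue to a normal rigid space $X'$ with a morphism
$j\colon X'\to X$. Theorem~\ref{thm:descent} applies to $Y\times_XX'\to X'$
and shows that $j^*L$ has an integral model.

It remains to see that $M\to j_*j^*M$ is an isomorphism, where $M$ is the
sheaf of integral models of $L$. Let $U=\Spa(R,R^+)$ be affinoid perfectoid
over some $\Spa(A,A^+)$, with $L|_U\cong\Cp^r$. As in
Lemma~\ref{lem:lattices}, $M|_U$ is the constant sheaf $S$. Moreover
$U\times_XX'=\Spa(R,R'^+)$ with the same ring $R$. The open and closed
subsets of either space correspond to the idempotents of $R$, so the two
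spaces carry the same locally constant $S$-valued functions.
\end{proof}

\section{Modules and Local Systems}\label{sec:main}

Let $X$ be a proper rigid space. We recall the construction of $\Delta$ from
\cite[Section 6]{MW} and prove the main theorem. A \emph{proper cover} of
$X$ is a surjection from a proper rigid space. Proper covers are stable
under fiber products over $X$, and they are v-covers by (D2).

\begin{definition}\label{def:mod}
\begin{enumerate}[(a)]
\item $\Modpt(\Ov^+_X)$ is the full subcategory of $\Ov_X^+$-modules $\cE$
such that $\cE=\varprojlim\cE/p^n$ and each $\cE/p^n$ becomes a finite free
$\Ov^+/p^n$-module on some proper cover. The rank may depend on the
connected component of $X$.
\item $\Modpt(\Ov_X)$ is the full subcategory of $\Ov_X$-modules $E$ which
have a \emph{model}, that is, a submodule $\cE\in\Modpt(\Ov_X^+)$ with
$\cE[p^{-1}]=E$.
\end{enumerate}
\end{definition}

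\begin{remark}
The completeness condition is implicit in \cite{MW}: it is not written in
Definition 6.10 there, but it is used in the proof of Theorem 6.12. It cannot
be dropped, since $\Ov_X^+\oplus F$ has free reductions modulo all $p^n$ for
every $\Ov_X$-module $F$.
\end{remark}

The connected components of $X$ can be treated separately, so we argue as if
all ranks were constant.

\begin{lemma}\label{lem:span}
Let $\cE\in\Modpt(\Ov^+_X)$ and $n\ge1$. There is a unique subsheaf
$\Delta^+_n(\cE)\subset\cE/p^n$ with the following property: for every basis
of $\cE/p^n$ over a proper cover $Y$, the restriction $\Delta_n^+(\cE)|_Y$ is
the $\ri/p^n$-span of that basis. These subsheaves are preserved by
morphisms $\cE\to\cE'$ and by the maps $\cE/p^{n+1}\to\cE/p^n$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:sections}, on a proper rigid space every matrix with
entries in $\Ov^+/p^n$ has entries in $\ri/p^n$. Hence any two bases over
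such a space have the same $\ri/p^n$-span. Applied on $Y\times_XY$, this
shows that the span of a basis over $Y$ descends to $X$. Applied on
$Y\times_XY'$, it shows that the result is independent of the cover and the
basis. For functoriality, consider the matrix of $\cE/p^n\to\cE'/p^n$ on a
proper cover trivializing both modules. Finally, a basis of $\cE/p^{n+1}$
reduces to a basis of $\cE/p^n$.
\end{proof}

We put $\Delta^+(\cE)=\varprojlim\Delta^+_n(\cE)$. This is an
$\ri$-submodule of $\cE$, functorial in $\cE$.

\begin{theorem}\label{thm:integral}
The functor $\Delta^+$ is an equivalence $\Modpt(\Ov_X^+)\to\Loc_\ri(X)$
with quasi-inverse $-\otimes_\ri\Ov^+_X$. More precisely, the natural map
$\Delta^+(\cE)\otimes_\ri\Ov_X^+\to\cE$ is an isomorphism, and
$\Delta^+(\cL\otimes_\ri\Ov_X^+)$ is the subsheaf $\cL$.
\end{theorem}
\begin{proof}
Let $\cE\in\Modpt(\Ov^+_X)$. We construct a tower of proper covers
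$\dots\to Y_2\to Y_1\to X$ and bases $e_n$ of $\cE/p^n$ over $Y_n$ such that
$e_{n+1}$ reduces to the pullback of $e_n$. Choose $Y_1$ and $e_1$
arbitrarily. Given $Y_n$ and $e_n$, let $Y_{n+1}$ be the fiber product of
$Y_n$ with a proper cover over which $\cE/p^{n+1}$ has a basis $e$. Over
$Y_{n+1}$ we have $e_n=(e\bmod p^n)A$ for an invertible matrix $A$, which is
locally constant by Theorem~\ref{thm:sections}. Lift it to a locally constant
matrix $\tilde A$ over $\ri/p^{n+1}$. Then $\tilde A$ is invertible, and we
take $e_{n+1}=e\tilde A$.

By (D4), $\varprojlim Y_n$ is a v-cover of $X$. Over it the $e_n$ give
compatible isomorphisms $(\Ov^+/p^n)^r\cong\cE/p^n$ which carry
$(\ri/p^n)^r$ onto $\Delta_n^+(\cE)$. In the limit they identify the
inclusion $\Delta^+(\cE)\subset\cE$ with $\ri^r\subset(\Ov^+)^r$. So
$\Delta^+(\cE)$ is a local system and
$\Delta^+(\cE)\otimes_\ri\Ov_X^+=\cE$.

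Conversely, let $\cL\in\Loc_\ri(X)$ and $\cE=\cL\otimes_\ri\Ov_X^+$. Both are
finite locally free over $p$-adically complete sheaves of rings, hence
$p$-adically complete. By Lemma~\ref{lem:fet}, $\cL/p^n$ has a basis over a
finite \'etale cover, and this is also a basis of $\cE/p^n$. Therefore
$\cE\in\Modpt(\Ov_X^+)$ and $\Delta^+_n(\cE)=\cL/p^n$ for all $n$, whence
$\Delta^+(\cE)=\cL$.
\end{proof}

For $E\in\Modpt(\Ov_X)$ with model $\cE$ we put
\[
\Delta(E)=\Delta^+(\cE)[p^{-1}]\subset E.
\]
To see that this is well defined and functorial, let $\varphi\colon E\to E'$
be a morphism and let $\cE'$ be a model of $E'$. By
Theorem~\ref{thm:integral} both models are free over some affinoid perfectoid
v-cover $\Spa(R,R^+)$, where $\varphi$ is a matrix over $R=R^+[p^{-1}]$. So
$p^m\varphi(\cE)\subset\cE'$ for some $m$, and consequently $\varphi$ maps
$\Delta^+(\cE)[p^{-1}]$ into $\Delta^+(\cE')[p^{-1}]$. The case
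$\varphi=\mathrm{id}$ gives independence of the model.

\begin{theorem}\label{thm:main}
The functor $\Delta$ satisfies assertions (i)--(iv) of
Theorem~\ref{intro:main}.
\end{theorem}
\begin{proof}
Let $E\in\Modpt(\Ov_X)$, and let $L\in\ILoc_{\Cp}(X)$ have integral model
$\cL$. By Theorem~\ref{thm:integral}, $\Delta(E)$ lies in $\ILoc_{\Cp}(X)$
and $\cL\otimes_\ri\Ov_X^+$ is a model of $L\otimes_{\Cp}\Ov_X$. Inverting
$p$ in that theorem gives natural identifications
\begin{equation}\label{eq:inverse}
\Delta(E)\otimes_{\Cp}\Ov_X=E,\qquad \Delta(L\otimes_{\Cp}\Ov_X)=L.
\end{equation}
This proves (ii) and shows that $\Delta$ is an equivalence. The category
$\ILoc_{\Cp}(X)$ is stable under direct sums, tensor products, internal homs
and exterior powers, since these can be formed on integral models. On finite
locally free modules, extension of scalars commutes with all four
operations. Hence $\Modpt(\Ov_X)$ is stable under them and $\Delta$ respects
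them, which completes (i).

For (iii), integral models pull back to integral models, so $f^*\Delta(E)$
lies in $\ILoc_{\Cp}(Y)$. By (ii) we have
$f^*E=f^*\Delta(E)\otimes_{\Cp}\Ov_Y$. Thus $f^*E\in\Modpt(\Ov_Y)$, and
\eqref{eq:inverse} on $Y$ shows that $\Delta(f^*E)=f^*\Delta(E)$ as
subsheaves of $f^*E$.

Now let $f$ and $E$ be as in (iv). Then $f$ is a proper morphism and a
v-cover. By (iii), the two pullbacks of the subsheaf
$\Delta(f^*E)\subset f^*E$ to the proper space $Y\times_XY$ are both equal to
$\Delta(E|_{Y\times_XY})$. So $\Delta(f^*E)=f^*L$ for a $\Cp$-submodule
$L\subset E$. This is a local system with $L\otimes_{\Cp}\Ov_X=E$, because
both assertions hold over $Y$. Since $f^*L$ has an integral model,
Theorem~\ref{thm:descent} shows that $L\in\ILoc_{\Cp}(X)$. Hence
$E\in\Modpt(\Ov_X)$.
\end{proof}

\end{document}
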